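# Anharmonic oscillator driven by additive colored noise: exact asymptotics of the probability distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nonlinear oscillator in a polynomial potential, driven by an additive Gaussian colored noise. For Ornstein–Uhlenbeck noise, Mallick and Marcq derived the long time Probability Distribution Function (P.D.F.) by formal averaging and conjectured that it is asymptotically exact. We prove this conjecture in a stronger form, for every noise with a rational spectrum. The P.D.F. converges in total variation on the whole phase space, with an algebraic error bound that is uniform in time and in the weak friction. The bound covers the conservative regime, the stationary state and the crossover between them, and its exponent is optimal for the quartic oscillator with Ornstein–Uhlenbeck noise. We also prove that the trajectories of the energy converge to a power of a Bessel process, and we find the exact asymptotic probability of the finite energy region, where averaging does not apply.

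## I. Introduction

A confined particle shaken by a random force draws its energy from the components of the force that resonate with its motion. If the potential grows faster than a parabola, the frequency of the motion increases with the energy. A colored noise has little power at high frequencies, so the heating slows down, and the state reached under weak friction is not a Boltzmann–Gibbs state.

For the potential $x^{2n}/2n$ and Ornstein–Uhlenbeck noise, Mallick and Marcq found that the energy grows as $t^{n/(2n-1)}$ and calculated its P.D.F. by recursive adiabatic elimination [1]. They left the exactness of their formula as a conjecture, and warned that it might fail at small energies. Mallick later obtained the exponents and the P.D.F. for any spectrum with a power-law tail [2], using the Markovian approximation of Carmeli and Nitzan [3]. The same approximation underlies recent work on trapped ions [4]. These derivations are formal and give no error estimate.

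Rigorous averaging theorems [5,6] treat a weak noise over a finite rescaled time. Here the noise is not weak, the time is unbounded, and the trajectory keeps returning to low energies, where there is no small parameter. Rigorous results on energy growth exist for related models, such as stochastic acceleration [7] and chains coupled to white noise baths [8]. We know of none that gives the P.D.F. of the present system.

We prove three results, for any polynomial confining potential of degree at least four and any rational spectrum.

1. The P.D.F. equals an explicit function up to an error $O(\Theta^{-1/d})$, where $\Theta$ is of order $\min(t,1/\gamma)$, $\gamma$ is the friction, and $d=2n-1$ for Ornstein–Uhlenbeck noise (Theorem 1).
2. The rescaled energy converges as a process (Theorem 2).
3. Without friction, the probability of any bounded region of the phase plane is asymptotic to its area times an explicit multiple of a power of $t$ (Theorem 3).

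The leading-order formulae are due to [1,2]. The proofs, the error bound and its optimality, and the law at finite energies are the contributions of this work.

Section II defines the model and recalls the predicted P.D.F. Section III develops an averaging method with controlled remainders. The theorems are stated and proved in Section IV, and Section V contains concluding remarks. The technical proofs are given in the appendices.

## II. The model and earlier results

### A. Markovian embedding

Consider
$$\ddot x+\gamma\dot x+U'(x)=\xi(t),\qquad U(x)=\frac{x^{2n}}{2n}+\text{lower-order terms},\qquad n\ge2.\tag{1}$$
The polynomial $U$ may be asymmetric and have several wells. The noise is generated from a standard white noise $\dot W$ by
$$\xi=\mathsf N(d/dt)\,\zeta,\qquad \mathsf Q(d/dt)\,\zeta=\dot W.\tag{2}$$
Here $\mathsf Q$ is a real monic polynomial of degree $\ell$ whose roots have negative real parts. The real polynomial $\mathsf N$ has degree $\ell-m$, with $m\ge1$, and leading coefficient $\sigma\neq0$. The spectrum decays as $\sigma^2\omega^{-2m}$, and every integrable rational spectrum arises in this way. The Ornstein–Uhlenbeck noise with correlation $(\mathcal D/2\tau)e^{-|t|/\tau}$ has $\ell=m=1$ and $\sigma^2=\mathcal D/\tau^2$.

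The vector
$$y=(y_0,\dots,y_{\ell-1})=(\xi,\dots,\xi^{(m-1)},\zeta,\dots,\zeta^{(\ell-m-1)})$$
obeys a stable and controllable linear equation $dy=My\,dt+\sigma e_{m-1}dW$. Let $\nu$ be its stationary Gaussian law. With $v=\dot x$, the state $w=(x,v,y)$ is a Markov process, with semigroup $P_t$ and generator
$$L=v\partial_x+(\xi-U'(x)-\gamma v)\partial_v+G+\tfrac12\partial^2,\qquad G=My\cdot\nabla_y,\qquad \partial=\sigma\partial_{y_{m-1}}.\tag{3}$$

Densities are taken with respect to $dw=dx\,dv\,\nu(dy)$, and measures are identified with their densities. We write $\rho P_t$ for the evolution of a measure $\rho$, and $\|\rho\|=\int|\rho|$ for its total variation norm. The letters $C,c$ denote positive constants independent of $t$, $w$ and $\gamma$.

The stationary Gaussian process $\zeta$ is reversible. Run backwards, the system is therefore again of the form (1,2), with $\gamma$ replaced by $-\gamma$ and $\mathsf N(s)$ by $\mathsf N(-s)$, after changing the signs of $v$ and of the odd derivatives of $\zeta$. Hats will refer to this reversed system. For a fixed noise path the flow multiplies areas by $e^{-\gamma t}$, so that
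$$\text{a density } g \text{ evolves in time } t \text{ into the density } e^{\gamma t}\hat P_tg.\tag{4}$$

### B. Energy-angle coordinates

We translate $x$ so that $U$ has no term of degree $2n-1$, and add a constant so that $U\ge1$. Put $E=v^2/2+U(x)$ and $a=E^{1/2n}$. The energy does not explode, because $|d\sqrt E/dt|\le|\xi|+|\gamma|\sqrt E$.

For large $E$ the unperturbed orbit is a single closed curve. Let $I$ be the area it encloses, $\omega=dE/dI$ its inverse period, and $\theta\in\mathbb R/\mathbb Z$ the angle, counted from $\{x=0,v>0\}$. An overline denotes the average over $\theta$.

The rescaled potential $a^{-2n}U(a\,\cdot)$ is a polynomial in $1/a$ without linear term. Hence $x/a$, $v/a^n$ and $\omega/a^{n-1}$ are smooth functions of $(1/a,\theta)$ up to $1/a=0$, and differ from their limits by $O(a^{-2})$. In particular
$$I=\mathcal A\,a^{n+1}\,[1+O(a^{-2})],\qquad \overline{v^2}=\omega I=\frac{2n}{n+1}E\,[1+O(a^{-2})],\tag{5}$$
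where $\mathcal A=4\sqrt2\,(2n)^{1/2n}\int_0^1\sqrt{1-s^{2n}}\,ds$.

### C. The predicted distribution

Take the solution of $\ddot X+X^{2n-1}=0$ with $\dot X^2/2+X^{2n}/2n=1$. Let $\mu_m$ be the mean square of its $(m-1)$-th periodic primitive of zero mean. Thus $\mu_1=\overline{X^2}$ is the constant $\mu$ of [1]. Define
$$d=n+m(n-1),\qquad \beta=\frac{n+1}{2d},\qquad \alpha=1-\beta,\qquad K=\frac{d^2\sigma^2\mu_m}{2n^2},\qquad z=\frac{E^{d/n}}{K}.\tag{6}$$
Note that $d\ge3$ and $\beta\le\frac12\le\alpha$. We introduce an effective time, equal to $t$ when $\gamma=0$, and a density:
$$\Theta(t)=\frac\beta\gamma\big(1-e^{-\gamma t/\beta}\big),\qquad \Pi_t(w)=c_*\,\Theta^{-\beta}e^{-z/\Theta},\qquad c_*=\frac1{\mathcal AK^\beta\,\Gamma(1+\beta)}.\tag{7}$$
By (5), $\Pi_t$ has mass $1+O(\Theta^{-1/d})$. Changing the additive constant in $U$ alters $\Pi_t$ by $O(\Theta^{-n/d})$ in norm, which is smaller than our error terms.

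For Ornstein–Uhlenbeck noise, the cases $\gamma=0$ and $t=\infty$ of (7) are the conservative and the stationary P.D.F. of [1]. Other spectra are treated in [2].

## III. Averaging method with controlled remainders

### A. A heuristic argument

This subsection is only motivation. Since $\dot E=\xi v-\gamma v^2$, one can integrate $\xi v$ by parts $m$ times, until the white noise appears. Its coefficient is $\pm\sigma$ times the $(m-1)$-th primitive of $x$, and $K$ is chosen so that $z$ then has variance $2z$ per unit time. Liouville's theorem fixes the drift, and one expects
$$dz\simeq(\beta-\gamma z/\beta)\,dt+\sqrt{2z}\,d\tilde W.$$

There are two obstacles to a proof. The terms discarded by the integrations by parts can be much larger than the drift $\beta$, and the expansion is meaningless at low energy. We remove the first by a canonical transformation. For the second we use the fact that $\Pi_t$ is almost constant at low energy, while constants are exactly invariant when $\gamma=0$.

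### B. Coordinate transformations

Let $Y=1+y\cdot By$, where $B>0$ solves $M^TB+BM=-\mathrm{Id}$. Then $LY^k\le C-cY^k$ for each $k\ge1$. We write $O_j$ for a function bounded on the whole phase space by $Ca^jY^N$ for some $N$, uniformly in $|\gamma|\le1$.

**Proposition 1.** *There are smooth functions $F(w)$ and $u(x,v)$, with polynomially bounded derivatives, such that for $|\gamma|\le1$*
$$F=z+O_{2d-2}+\gamma\,O_{2d-1},\tag{8}$$
$$LF=\beta-\gamma z/\beta+O_{-2}+\gamma\,O_{2d-2}+\gamma^2O_{2d-1},\tag{9}$$
$$(\partial F)^2=2z+Lu+O_{2d-2}+\gamma\,O_{2d-1}.\tag{10}$$
*Moreover $u=O_{2d-1}$ and $|Lu|\le Cz+O_{2d-1}$.*

The proof is in Appendix A. It uses the classical Lie series construction of adiabatic invariants [9]. Corrected energies were used in a similar spirit in [1,8].

The function $F$ need not be positive when $y$ is large. We therefore set $\mathcal F=(F^2+Y^k)^{1/2}$, with $k$ large. The following lemma is proved in Appendix B.

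**Lemma 1.** *The function $\mathcal F$ is comparable to $z+Y^{k/2}$ and also satisfies (8)–(10). For $0\le\gamma\le1$ and $p\ge1$,*
$$L\mathcal F^p\le C\mathcal F^{p-1}-c\gamma\mathcal F^p,\qquad\text{hence}\qquad \langle\mathcal F^p\rangle_t^{1/p}\le\langle\mathcal F^p\rangle_0^{1/p}+C\,\Theta(t).\tag{11}$$

### C. Approximate solution of the Fokker–Planck equation

**Proposition 2.** *For $t$ large and $\gamma\ge0$ small, there are signed densities $g_t$ of mass one and $r_t$ of mass zero such that*
$$g_t=g_{t_0}P_{t-t_0}+\int_{t_0}^tr_sP_{t-s}\,ds,\tag{12}$$
$$\|g_t-\Pi_t\|\le C\Theta^{-1/d},\qquad\int\mathcal F|g_t|\,dw\le C\Theta,\qquad \int\Big(1+\frac{\mathcal F}\Theta\Big)|r_t|\,dw\le C\Theta^{-1-1/d}.\tag{13}$$

*Proof.* Apply Lemma 1 to the reversed system, whose friction is $-\gamma$ and whose constants (6) are unchanged. Put $g^0=c_*\Theta^{-\beta}e^{-\hat{\mathcal F}/\Theta}$. Using $\dot\Theta=1-\gamma\Theta/\beta$ and $\gamma\le1/\Theta$, we find
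$$\begin{aligned}\frac{(\partial_t-\hat L-\gamma)g^0}{g^0}&=\dot\Theta\Big(\frac{\hat{\mathcal F}}{\Theta^2}-\frac\beta\Theta\Big)+\frac{\hat L\hat{\mathcal F}}\Theta-\frac{(\hat\partial\hat{\mathcal F})^2}{2\Theta^2}-\gamma\\&=-\frac{\hat L\hat u}{2\Theta^2}+\frac{O_{-2}}\Theta+\frac{O_{2d-2}}{\Theta^2}+\frac{O_{2d-1}}{\Theta^3}.\end{aligned}$$

Let $g=g^0(1-\hat u/2\Theta^2)$ and $r=(\partial_t-\hat L-\gamma)g$. Since $\hat u$ does not depend on $y$, the new factor cancels the first term on the right. It adds $\hat u\dot\Theta/\Theta^3$, and $-\hat u/2\Theta^2$ times the right-hand side.

We have $g^0\le c_*\Theta^{-\beta}e^{-cz/\Theta}$, and the area element is at most $Ca^nda$ at large $a$. Hence
$$\int g^0|O_j|\,dw\le C\Theta^{j/2d}\qquad\text{for } j\ge-2.$$
This bounds every term of $r$ as required in (13). The other two estimates follow in the same way from (8).

Equation (12) is Itô's formula for the reversed process, combined with (4). It shows that the mass of $g$, which is $1+O(\Theta^{-1/d})$, has time derivative $\int r\,dw$. Dividing $g$ by its mass therefore preserves (13) and gives the new $r$ zero mass. ∎

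The residual is integrable in time when $\gamma=0$. It remains to show that the true solution forgets its initial condition.

### D. Loss of memory

Appendix C shows that there are $\gamma_0>0$ and a probability law $\lambda$, with a continuous and compactly supported density, with the following property. For every compact set there is $\varepsilon>0$ such that, for $w$ in that set,
$$P_t(w,\cdot)\ge\varepsilon\lambda,\qquad 1\le t\le2,\quad 0\le\gamma\le\gamma_0.\tag{14}$$

Take a bounded measurable $f\ge0$ with compact support, bounded below by a positive constant on the support of $\lambda$. After multiplying $f$ by a small constant, we have $P_1(w,\cdot)\ge f(w)\lambda$.

We use Nummelin's splitting [10]. At each integer time $j$, with probability $f(w(j))$, the state $w(j+1)$ is drawn from $\lambda$ independently of the past. We then say that a renewal occurs at time $j+1$. Let $\mathcal T$ be the first renewal time, and let $\langle\cdot\rangle_w$ denote the average for the starting point $w$.

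**Lemma 2.** *For $t\ge1$ and $0\le\gamma\le\gamma_0$,*
$$\langle\min(\mathcal T,t)\rangle_w\le C\,\mathcal F(w)^\alpha\,t^{1-\alpha}.\tag{15}$$

The proof is in Appendix C. The lemma shows that $\mathcal T$ is finite from every starting point, and from $\lambda$ we have $\mathcal T=1$ with positive probability. The chain is thus aperiodic and Harris recurrent. Orey's theorem [10] states that, for such a chain, $\|\rho P_t\|\to0$ for every finite signed measure $\rho$ of zero mass.

## IV. Analytical results in the long time limit

We call an initial law *admissible* if $E$ has all its moments and $\langle e^{\varepsilon|y|^2}\rangle<\infty$ for some $\varepsilon>0$. A fixed initial position and velocity, with a stationary noise, is an example.

### A. The P.D.F. and its error

**Theorem 1.** *There is $\gamma_0>0$ such that, for every admissible initial law $\rho$,*
$$\boxed{\ \|\rho P_t-\Pi_t\|\le C\,\Theta(t)^{-1/d}\qquad\text{for all } t\ge1,\ \ 0\le\gamma\le\gamma_0.\ }\tag{16}$$
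*For every $p>0$ and $\kappa<1/d$, in the same range,*
$$\langle E^p\rangle=\frac{\Gamma(\beta+pn/d)}{\Gamma(\beta)}\,(K\Theta)^{pn/d}\,\big[1+O(\Theta^{-\kappa})\big].\tag{17}$$
*For $0<\gamma\le\gamma_0$ there is a unique stationary law. It satisfies (16) and (17) with $\Theta=\beta/\gamma$.*

*Proof.* Let $e(t)=\|\lambda P_t-\Pi_t\|$ and $e^*(t)=\sup_{t/4\le s\le t}e(s)$.

*Step 1: reduction to $\lambda$.* Since $\dot\Theta/\Theta\le1/t$, we have $\|\Pi_t-\Pi_{t'}\|\le C|\log(t/t')|$ for $t,t'\ge1$. Let $t\ge4$ and $0\le s\le t/2$. Given $\mathcal T\le t/4$, the law at time $t-s$ is $\lambda P_{t-s-\mathcal T}$. This is within $e^*(t)+C(s+\mathcal T)/t$ of $\Pi_t$. Lemma 2 then gives
$$\|\delta_wP_{t-s}-\Pi_t\|\le e^*(t)+C\Big(\frac{\mathcal F(w)+s}t\Big)^\alpha.\tag{18}$$
Also, by (12),
$$\lambda P_t-g_t=(\lambda P_{t_0}-g_{t_0})P_{t-t_0}-\int_{t_0}^tr_sP_{t-s}\,ds.\tag{19}$$

*Step 2: times $t\le S/\gamma$.* Here $S\ge1$ is fixed, and $\Theta$ is comparable to $t$.

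For $\gamma=0$, Orey's theorem and (19) give $\limsup e(t)\le Ct_0^{-1/d}$ for every large $t_0$. Hence $e(t)\to0$. At a fixed time, $e$ is continuous in $\gamma$, by (4) and Scheffé's lemma. We can therefore choose $t_0$, and then $\gamma_0$, so that
$$\|\lambda P_{t_0}-g_{t_0}\|+\int_{t_0}^{S/\gamma}\|r_s\|\,ds\le\tfrac14 .$$

Let $t\ge4t_0$. In (19), the part $s>t/2$ of the integral is $O(t^{-1/d})$. The other terms are propagated measures of zero mass, so we may subtract $\Pi_t$ from the kernel and use (18). By (13), and since $\alpha>1/d$,
$$e(t)\le\tfrac14e^*(t)+C_S\,t^{-1/d}+C_S\,t^{-\alpha}\Big(1+\int_{t_0}^{t/2}s^{\alpha-1-1/d}ds\Big)\le\tfrac14e^*(t)+C_S'\,t^{-1/d}.$$
As $4^{1/d}\le2$, the quantity $\mathcal M=\sup_{1\le s\le t}s^{1/d}e(s)$ satisfies $\mathcal M\le\mathcal M/2+C''_S$. This proves (16) for $\lambda$ in this range, and for all $t$ when $\gamma=0$.

*Step 3: times $t\ge S/\gamma$.* We follow the proof of Harris' theorem in [11]. With $V=\gamma\mathcal F$, (11) gives $P_tV\le e^{-c\gamma t}V+C_1$. Choose $S$ so that $e^{-cS}\le\frac12$, and so that the last term of (18) is at most $\frac14$ when $t=S/\gamma$, $s=0$ and $V(w)\le8C_1$. Then reduce $\gamma_0$ so that $e^*(S/\gamma)\le\frac14$.

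In the norm $\int(1+V/4C_1)|\rho|$, the measure $\delta_w-\delta_{w'}$ has size $2+\varsigma$, where $\varsigma=[V(w)+V(w')]/4C_1$. After a time $S/\gamma$, its size is at most $\frac32+\frac\varsigma2$ if $\varsigma\le2$, and at most $\frac52+\frac\varsigma2$ otherwise. Both bounds are at most $\frac78(2+\varsigma)$.

Hence $P_{S/\gamma}$ contracts measures of zero mass by a factor $\frac78$ in this norm. For $s\ge S/\gamma$ it follows that
$$\|r_sP_{t-s}\|\le C\gamma^{1+1/d}e^{-c\gamma(t-s)}.$$
Equation (19) with $t_0=S/\gamma$ now gives $e(t)\le C\gamma^{1/d}$.

*Step 4: conclusion.* Equation (18) with $s=0$ extends (16) to $\rho$. The constant depends on $\rho$ only through $\int\mathcal F^\alpha d\rho$.

By Hölder's inequality and (11), $\int(z/\Theta)^q|\rho P_t-\Pi_t|=O(\Theta^{-\kappa})$ for all $q>0$. Together with (5), this gives (17).

For $\gamma>0$, (11) and the Krylov–Bogoliubov argument give a stationary law with $\langle\mathcal F^p\rangle\le C\gamma^{-p}$. Orey's theorem shows that it is unique and attracts every initial law. It remains to let $t\to\infty$. ∎

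### B. Optimality of the exponent

**Proposition 3.** *For $U=1+x^4/4$, Ornstein–Uhlenbeck noise and $\gamma=0$, the exponent $1/d=1/3$ in (16) cannot be increased, for any admissible initial law.*

*Proof.* In this case Appendix A gives
$$F=z+O_3,\qquad LF=\frac12-\frac{\mu_2}{6\mu_1\tau^2}\,a^{-2}+O_{-3}.\tag{20}$$
Suppose that $\|\rho P_t-\Pi_t\|=O(t^{-\kappa})$ with $\kappa>1/3$. By Hölder's inequality and (11), we would have
$$\langle F\rangle=t/2+o(t^{2/3}),\qquad\langle a^{-2}\rangle\sim c\,t^{-1/3},\qquad\langle|O_{-3}|\rangle=o(t^{-1/3}).$$
Integrating (20) in time with the last two relations gives $\langle F\rangle-t/2\sim-c't^{2/3}$ with $c'>0$. This contradicts the first relation. ∎

### C. Trajectories of the energy

**Theorem 2.** *Let $T\to\infty$ and $\gamma T\to\bar\gamma$, with $\gamma\ge0$ and $\bar\gamma<\infty$. Let the starting points satisfy $z/T\to z_0<\infty$ and $|y|\le\log T$. Then $z(w(sT))/T$ converges in law, uniformly on bounded intervals of $s$, to the nonnegative solution of the Itô equation*
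$$dZ=(\beta-\bar\gamma Z/\beta)\,ds+\sqrt{2Z}\,d\tilde W,\qquad Z_0=z_0.\tag{21}$$

For $\bar\gamma=0$, the process $2Z$ is a squared Bessel process of dimension $(n+1)/d$.

*Proof.* The process $\mathcal F(w(sT))/T$ has drift $L\mathcal F$ and variance rate $(\partial\mathcal F)^2/T$. By Lemma 1 and the moment bounds on $Y$, all moments of these two quantities are bounded after integration over a bounded interval of $s$. The process is therefore tight.

On such an interval, $\sup Y=o(T^\varepsilon)$ in probability for every $\varepsilon>0$. Hence every $O_{2d-1}$ is uniformly $o(T)$ in probability. In particular, we may replace $\mathcal F$ by $z$.

Because $u$ does not depend on $y$, the integral $\int Lu\,dt$ is just the increment of $u$, which is $o(T)$. By (10), the quadratic variation is thus $2\int(z/T)\,ds+o(1)$.

In the drift (9), only the term $O_{-2}$ needs comment. Apply the strong Markov property at the first entrance into a compact set, and then (16). This shows that the mean fraction of time spent in that set tends to zero. Outside a large compact set, either $a$ or $Y$ is large, so the time average of $O_{-2}$ tends to zero.

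Every limit point therefore solves the martingale problem for (21). Its solution is unique by the Yamada–Watanabe theorem [12]. ∎

### D. The distribution at finite energies

Theorem 1 does not determine the probability of a bounded region, which is smaller than the error in (16). The next result shows that (7) nevertheless remains exact there.

**Theorem 3.** *Let $\gamma=0$. For every admissible initial law and every bounded Borel set $\mathcal B$ of the phase plane,*
$$\lim_{t\to\infty}t^{\beta}\,\mathrm{Prob}\big[(x(t),v(t))\in\mathcal B\big]=\frac{\mathrm{Area}(\mathcal B)}{\mathcal AK^\beta\,\Gamma(1+\beta)}.\tag{22}$$

For the pure power potential, the formula of [1] is thus correct down to the bottom of the well. For other potentials, its factor $E^{(1-n)/2n}$ must be replaced at finite energy by a multiple of the true period, summed over the wells. At leading order the noise enters only through $m$ and $\sigma$, however strong it is. Non-normalizable limiting densities of this kind are known for other Langevin systems [13].

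We use two facts about an aperiodic renewal sequence $h_j$, with partial sums $\Sigma_J=h_0+\dots+h_J$.

* For $0<\alpha<1$, $\Sigma_J$ is asymptotic to a multiple of $J^\alpha$ if and only if the tail of the waiting time is asymptotic to a multiple of $J^{-\alpha}$ [14, §8.6].
* If this holds with $\frac12\le\alpha<1$, then $h_J\sim\alpha\Sigma_J/J$. This is due to Garsia and Lamperti for $\alpha>\frac12$; for $\alpha=\frac12$ see Caravenna and Doney [15].

The boundary value $\alpha=\frac12$ is exactly the quartic oscillator with $m=1$.

*Proof.* Let $h_j$ be the probability of a renewal at time $j$ when starting from $\lambda$, with $h_0=1$ and $h_j=0$ for $j<0$. Put $c_f=c_*\int f\,dw$. By construction,
$$P_jf(w)=\langle h_{j+1-\mathcal T}\rangle_w,\qquad\sum_{j<J}P_jf(w)=\langle\Sigma_{J-\mathcal T}\rangle_w.\tag{23}$$

*Step 1: the renewal sequence.* By (4), $P_jf$ is the density at time $j$ of the reversed process started from $f$. Theorem 1 gives
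$$\Big\|P_jf-\Big(\int f\,dw\Big)\Pi_j\Big\|\le Cj^{-1/d}.$$
Fix $0<\delta<1$ and integrate the second identity of (23) against $\Pi_{\delta J}$. We have $\Pi_{\delta J}\le c_*(\delta J)^{-\beta}$, and $\int\Pi_s\Pi_t\,dw\sim c_*(s+t)^{-\beta}$ for large $s$ and $t$. The left-hand side is therefore asymptotic to
$$c_fJ^\alpha\,\frac{(1+\delta)^\alpha-\delta^\alpha}\alpha .$$
By Lemma 2, the event $\mathcal T>\sqrt\delta J$ has probability at most $C\delta^{\alpha/2}$ under $\Pi_{\delta J}$. Up to factors $1+o(1)$, the right-hand side thus lies between $(1-C\delta^{\alpha/2})\Sigma_{\lfloor(1-\sqrt\delta)J\rfloor}$ and $\Sigma_J$. Letting $\delta\to0$ gives $\Sigma_J\sim c_fJ^\alpha/\alpha$, and hence $h_j\sim c_fj^{-\beta}$.

*Step 2: the initial condition.* Write $t=J+r$ with $0\le r<1$, and start the splitting at time $r$. Uniformly in $r$, we have $\mathrm{Prob}(\mathcal T>j)\le Cj^{-\alpha}$. In (23), the event $\mathcal T\le J'=\lfloor J/2\rfloor$ therefore contributes $[c_f+o(1)]J^{-\beta}$.

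By the Markov property at time $r+J'$, the complementary event contributes at most
$$CJ^{-\alpha}\sup_{|y|\le\frac12\log J}P_{J-J'}f(w)+Ce^{-c\log^2J}.$$
The supremum tends to zero by Theorem 2. Along a sequence of starting points with $z/J$ bounded, take $T=J-J'$ and use that $Z_1>0$ almost surely. Along a sequence with $z/J\to\infty$, take $T=z$ and use the continuity of $Z$ at time zero.

Since $\alpha\ge\beta$, we conclude that $t^\beta\langle f\rangle_t\to c_f$. By linearity, the same holds for every bounded measurable $f$ of compact support.

*Step 3: large values of the noise.* From a point with $\mathcal F\le R$, a renewal occurs within a time $CR$ with probability at least $\frac12$. Hence
$$\mathrm{Prob}[\mathcal F(w(t))\le R]\le2\sum_{j<CR}\langle f\rangle_{t+j}\le CR\,t^{-\beta},$$
and so $\langle\mathcal F^{-2}\rangle_t\le Ct^{-\beta}$.

Let $\phi=\exp(\varepsilon Y-\sqrt E)$, with $\varepsilon$ small. Then
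$$L\phi\le(C-cY)\phi\le-\phi+C\mathcal F^{-2},$$
so that $\langle\phi\rangle_t\le Ct^{-\beta}$. The event $\{(x,v)\in\mathcal B,\ Y>R\}$ thus has probability at most $Ce^{-\varepsilon R}t^{-\beta}$. Applying Step 2 to the part $Y\le R$ and letting $R\to\infty$ proves (22). ∎

## V. Conclusion

The P.D.F. conjectured in [1] is asymptotically exact, as is its analogue for every rational spectrum and polynomial potential. One formula describes the growth regime and the weakly damped stationary state. Its error is of order $t^{-1/d}$ in the first case and $\gamma^{1/d}$ in the second, so the limits $t\to\infty$ and $\gamma\to0$ may be taken jointly in any manner. Without friction, the formula also gives the probability of the rare returns to finite energy.

Our proofs need a finite-dimensional Markovian embedding. They do not cover the non-rational spectra or the multiplicative noise treated formally in [2]. The regime of intermediate friction also remains open.

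## Appendix A: Construction of the corrected energy

**Order and weight.** We work at large $a$. A *term* is a monomial in $y$, multiplied by $a^j$ and by a smooth function of $(1/a,\theta)$. We say that it has *order* at most $j$. Its *weight* is at most $j$ plus the weight of the monomial, where $y_i$ has weight
$$2n-1+(n-1)\min(i,m-1).$$
In particular $y_{m-1}$ has weight $d$. We calculate with formal series of terms whose orders tend to $-\infty$.

Let $\{f,g\}=f_xg_v-f_vg_x=f_\theta g_I-f_Ig_\theta$. Put $X_gf=\{f,g\}$ and $A=X_E=\omega\partial_\theta$. Let $A^{-1}$ be the inverse of $A$ on functions of zero angular mean. The following rules are immediate from Section II B and from $Gy_i=y_{i+1}$ for $i<m-1$.

* A Poisson bracket adds the orders and subtracts $n+1$. The same holds for the weights.
* $A^{-1}$ lowers the order and the weight by $n-1$.
* $G$ does not raise the order, and raises the weight by at most $n-1$.
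* $\partial$ does not raise the order, and lowers the weight by $d$.
* A series of weight at most $j$ differs from its value at $y=0$ by order at most $j-3$.

**The recursion.** Write
$$L=(G+X_H)+\tfrac12(\partial+X_R)^2-\gamma v\partial_v,$$
where initially $H=E-\xi x$ and $R=0$. For $D=G$ or $D=\partial$, and any series $h$, the Jacobi identity gives $[D+X_h,X_\chi]=X_{D\chi+\{\chi,h\}}$. Hence, for $\chi$ of order at most $n$,
$$e^{-X_\chi}(D+X_h)e^{X_\chi}=D+X_{h'},\qquad h'=h+\sum_{i\ge1}\frac1{i!}\{\chi,\cdot\}^{i-1}\big(D\chi+\{\chi,h\}\big).\tag{A1}$$

Suppose that $H-E$ vanishes at $y=0$ and has order at most $1$ and weight at most $2n$. Suppose also that $R$ has weight at most $n+1-d$. Let $\tilde H=H-\overline H$ have order at most $j\le1$, and choose $\chi=-A^{-1}\tilde H$. This $\chi$ has order at most $j-n+1$ and weight at most $n+1$.

In (A1), the term $\{\chi,E\}$ cancels $\tilde H$. Every other new term of $H$ has order at most $j-n+1$ and weight at most $2n$. The new terms of $R$ have weight at most $n+1-d$. The assumptions are thus reproduced, with $j$ lowered by $n-1$.

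We perform $2d+3$ steps and put $\Phi=e^{X_{\chi_1}}e^{X_{\chi_2}}\cdots$. The operator $\Phi-1$ lowers the order by at least $2n-1\ge3$. With the final $H$ and $R$, the series $F_0=\Phi z$ satisfies
$$\partial F_0=\Phi\{z,R\},\qquad LF_0=\Phi\{z,\tilde H\}+\tfrac12\Phi b-\gamma v\partial_vF_0,\qquad b=\{z,\partial R\}+\{\{z,R\},R\}.$$
Here $\{z,\tilde H\}$ has order at most $-3$, $\{z,R\}$ has weight at most $d$, and $b$ has weight at most $0$. Denoting values at $y=0$ by the subscript $0$, we obtain
$$\partial F_0=\{z,R_0\}+O_{d-3},\qquad LF_0=\tfrac12b_0-\gamma v\partial_vz+O_{-3}+\gamma\,O_{2d-3}.\tag{A2}$$

**The averaged coefficients.** All the $\chi_i$ vanish at $y=0$. Therefore $R_0=\sum_i(\partial\chi_i)_0$, and only the parts of the $\chi_i$ that are linear in $y$ contribute. By (A1), these parts are $(-1)^{i-1}(G^{i-1}\xi)A^{-i}\tilde x$, with $\tilde x=x-\overline x$. Since $\partial G^{i-1}\xi=0$ for $i<m$,
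$$R_0=\sum_{i=m}^{2d+3}c_iA^{-i}\tilde x,\qquad c_i=(-1)^{i-1}\partial G^{i-1}\xi,\qquad c_m=\pm\sigma.$$

Let $\Lambda=\overline{\{z,R_0\}^2}=z_E^2\,\overline{(AR_0)^2}$. The cross term between $i=m$ and $i=m+1$ has zero mean. The terms other than the square of the first are thus lower by at least two orders, and
$$\Lambda=z_E^2\,\sigma^2\mu_m\,a^{2(2n-d)}+O_{2d-2}=2z+O_{2d-2}.$$

For any $f,g$ we have $\overline{\{f,g\}}=-\partial_I\overline{f\,g_\theta}$. The first term of $b$ therefore has zero mean, and the second gives
$$\tfrac12\overline{b_0}=\partial_I\Big(\frac{\Lambda}{2z_I}\Big)=\beta+O_{-2}.\tag{A3}$$
We have used $z/z_I=\beta I+O_{n-1}$, which follows from (5). These remainders are terms of the stated order, so they may be differentiated. Equation (5) also gives $\overline{v\partial_vz}=z/\beta+O_{2d-2}$.

**Removal of the oscillations.** Let $f$ be independent of $y$, with zero mean and order at most $j$. Since $\partial_v=\{x,\cdot\}$ lowers the order by $n$,
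$$LA^{-1}f=f+O_{j-3}+\gamma\,O_{j-1},\qquad\partial A^{-1}f=0.$$
Relations (8)–(10) therefore hold for
$$F=F_0-\tfrac12A^{-1}(b_0-\overline{b_0})+\gamma A^{-1}\big(v\partial_vz-\overline{v\partial_vz}\big),\qquad u=A^{-1}\big(\{z,R_0\}^2-\Lambda\big).$$
The bound on $Lu$ holds because $Au$ is independent of $y$ and has order at most $2d$.

Finally, we truncate the series at a sufficiently negative order and multiply by a smooth cutoff that vanishes at low energy. The truncation is harmless because $L$ raises the order by at most $n-1$. The cutoff produces errors that are polynomial in $y$ and supported at bounded $a$, and these are $O_j$ for every $j$. This proves Proposition 1. ∎

**The quartic case.** For $U=1+x^4/4$ and Ornstein–Uhlenbeck noise, $c_i=\sigma\tau^{1-i}$. Using $\overline{xA^{-2}x}=-\overline{(A^{-1}x)^2}$, we obtain
$$\Lambda=2z\Big[1-\frac{\mu_2}{\mu_1\tau^2}\,a^{-2}\Big]+O_3.$$
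Here $I=\mathcal Aa^3+O_{-1}$ and $z/z_I=I/2+O_{-1}$. Substituting in (A3) gives (20).

## Appendix B: Lyapunov functions

**Proof of Lemma 1.** Choose $N$ that serves for all the remainders in Proposition 1 and in the product $FLF$. Take $k\ge8dN$ and $\eta=1/4d$.

By Young's inequality, $|F-z|\le z/2+CY^{2dN}$. Hence $\mathcal F$ is comparable to $z+Y^{k/2}$, and $0\le\mathcal F-F\le CY^{k/2}$. Since $Y\le\mathcal F^{2/k}$, the remainders of order $2d-1$ and $4d-1$ are bounded by $C\mathcal F^{1-\eta}$ and $C\mathcal F^{2-\eta}$. In particular $(\partial F)^2+|Lu|\le C\mathcal F$.

Apply $\partial$ and $L$ to the identity $\mathcal F^2=F^2+Y^k$, and use $|\partial Y^k|\le CY^{k-1/2}$. This gives
$$(\partial\mathcal F)^2=(\partial F)^2+O(Y^k\mathcal F^{-2/k}),\qquad\mathcal FL\mathcal F=FLF+\tfrac12LY^k+O(Y^k\mathcal F^{-2/k}).\tag{B1}$$
As $F/\mathcal F=1+O_{-2d}$, relations (8)–(10) hold for $\mathcal F$.

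Now let $0\le\gamma\le1$ and $\vartheta>0$. Start from
$$L\mathcal F^\vartheta=\vartheta\mathcal F^{\vartheta-2}\big[\mathcal FL\mathcal F+\tfrac{\vartheta-1}2(\partial\mathcal F)^2\big].$$
The errors in (B1) are absorbed by $LY^k\le C-cY^k$. Using also $z^2+Y^k\ge c\mathcal F^2$, we find
$$L\mathcal F^\vartheta\le\vartheta\mathcal F^{\vartheta-2}\Big[(\vartheta-\alpha)z+\tfrac{\vartheta-1}2Lu-cY^k-c\gamma\mathcal F^2+C\mathcal F^{1-\eta}\Big].\tag{B2}$$
Taking $\vartheta=p$ gives the first part of (11). Itô's formula and Jensen's inequality give the second. ∎

**Return to low energy.** Put
$$\Psi_\vartheta=\mathcal F^\vartheta-\tfrac12\vartheta(\vartheta-1)\mathcal F^{\vartheta-2}u,$$
which is comparable to $\mathcal F^\vartheta$ when $\mathcal F$ is large. We have $\partial u=0$, $|u|\le C\mathcal F^{1-\eta}$ and $|L\mathcal F^{\vartheta-2}|\le C\mathcal F^{\vartheta-2}$. Hence $L\Psi_\vartheta$ obeys the bound (B2) without the term $Lu$.

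Let $\alpha'=\alpha-\eta/2$. For $\mathcal F\ge R_0$, with $R_0$ large, it follows that
$$L\Psi_{\alpha'}\le-c\mathcal F^{\alpha'-1},\qquad L(\Psi_\alpha+\Psi_{\alpha'})\le C\mathcal F^{\alpha-1-\eta}-c\mathcal F^{\alpha-1-\eta/2}\le0.$$

We apply optional stopping to these two inequalities. By the first, the mean exit time from $\{R_0<\mathcal F<R\}$ is at most $CR$. By the second, the probability that $\mathcal F$ reaches $R$ before $R_0$ is at most $C(\mathcal F(w)/R)^\alpha$.

Let $\mathcal T_0$ be the hitting time of $\{\mathcal F\le R_0\}$. Decomposing the path according to the dyadic levels it reaches, we get for $t\ge1$
$$\langle\min(\mathcal T_0,t)\rangle_w\le C\sum_{1\le2^j\le t}2^j\Big(\frac{\mathcal F(w)}{2^j}\Big)^\alpha+Ct\Big(\frac{\mathcal F(w)}t\Big)^\alpha\le C\,\mathcal F(w)^\alpha\,t^{1-\alpha}.\tag{B3}$$

## Appendix C: Minorization and renewal

**The bracket condition.** Let $\mathsf V$ be the drift field in (3). Define $\mathsf Z_0=\partial$ and $\mathsf Z_{j+1}=[\mathsf Z_j,\mathsf V]$. The $y$-component of $\mathsf Z_j$ is $\sigma M^je_{m-1}$, and these vectors span $\mathbb R^\ell$.

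The fields $\mathsf Z_j$ are constant for $j\le m+1$. The $x$-component of $\mathsf Z_{m+1}$ is $\sigma$, and $\mathsf Z_{m+2}$ is a constant field minus $\sigma U''(x)\partial_v$. Bracketing $\mathsf Z_{m+2}$ with $\mathsf Z_{m+1}$ a total of $2n-2$ times gives a nonzero multiple of $\partial_v$. Finally, $[\partial_v,\mathsf V]=\partial_x-\gamma\partial_v$. Hörmander's condition thus holds everywhere.

**Local minorization.** Under this condition, Malliavin's theorem states that the derivative of the map $W\mapsto w(1/2)$ is almost surely onto [16]. This statement is local, so the growth of the coefficients is irrelevant. Because the noise is additive, $w(1/2)$ is a $C^1$ function of the starting point, of $\gamma$ and of the path $W$.

Fix a starting point, $\gamma=0$, a path at which the derivative is onto, and $\ell+2$ smooth orthonormal Cameron–Martin directions along which it is invertible. The coordinates of $W$ along these directions are standard Gaussian variables, independent of the rest of the path.

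Apply the inverse function theorem in these coordinates, with the other data as parameters. It provides a ball on which $P_{1/2}(w,\cdot)$ dominates a fixed multiple of Lebesgue measure, for all $w$ in an open set $\mathcal O$ and all $|\gamma|\le\gamma_0$. We take for $\lambda$ any law with a continuous density supported in this ball.

**Irreducibility.** We show that $P_t(w,\mathcal O)>0$ for all $w$, $\gamma$ and $t>0$. Since Wiener measure has full support, it suffices to steer $w$ into $\mathcal O$ with a smooth control.

The variables $(x,v,\xi,\dots,\xi^{(m-1)})$ are in one-to-one correspondence with $(x,\dot x,\dots,x^{(m+1)})$. Choose a smooth path $x(\cdot)$ with the required derivatives at both ends. Define $\xi$ by (1), and then $\zeta$ and $\dot W$ by (2).

The remaining $\ell-m$ components of $y(t)$ equal a constant plus $\int_0^t\mathsf e(s)\xi(s)\,ds$. Here $\mathsf e$ is built from the Green function of $\mathsf N(d/dt)$, and its values span $\mathbb R^{\ell-m}$. Add to $x$ a bump $\Delta\,\varphi(\Delta^{2n-1}(s-s_0))$ and let $\Delta\to\infty$. After integrating the terms $\ddot x+\gamma\dot x$ by parts, we see that the change of the integral tends to
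$$\mathsf e(s_0)\int\varphi^{2n-1}.$$
This is an arbitrary real multiple of $\mathsf e(s_0)$. Finitely many bumps therefore bring these components arbitrarily close to any target.

The probability $P_t(w,\mathcal O)$ is lower semicontinuous in $(t,w,\gamma)$. It is thus bounded below on compact sets with $\frac12\le t\le\frac32$. Combined with the local minorization, this proves (14).

**Proof of Lemma 2.** The sets $\{\mathcal F\le R_0\}$ lie in one compact set for all $0\le\gamma\le1$. After a visit to this set, (14) shows that a renewal occurs within three time units with probability at least $c>0$. At the end of these three units we wait for the next visit, and try again.

By (11) and (B3), the duration of each such cycle, truncated at $t$, has conditional mean at most $Ct^{1-\alpha}$. The mean number of cycles is at most $1/c$. Adding the bound (B3) for the first visit gives (15). ∎
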